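\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Density constraints and square-integrable drifts]{Advection-diffusion equations with density constraints and square-integrable drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fokker--Planck equation under the constraint $\rho\le1$, a model for a congested crowd with diffusion. For bounded drifts, M\'esz\'aros and Santambrogio built a solution by a splitting scheme, and Di Marino and M\'esz\'aros proved uniqueness. We prove existence, uniqueness, $L^1$ contraction and strong convergence of the scheme for every drift in $L^2_{t,x}$, on every bounded Lipschitz domain. The exponent $2$ is optimal for uniqueness. On convex or $C^{1,1}$ domains we show that the error of the scheme with time step $\tau$ is $O(\sqrt\tau)$ for drifts in $L^4_{t,x}$, and that this rate cannot be improved even for bounded drifts. The main tool is a regularization of the $L^1$ norm defined by a double obstacle problem.
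\end{abstract}

\maketitle

\section{Introduction}

In the hard congestion models of Maury, Roudneff-Chupin and Santambrogio \cite{MRS,MRSV}, a crowd is described by a density $\rho$ which may not exceed $1$. The agents try to follow a given velocity $u$, and a pressure $p$, supported in the saturated region, corrects this velocity. When the agents also diffuse, one obtains the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\rho-\Delta\rho+\nabla\cdot(\rho(u-\nabla p))=0&\text{in }Q:=(0,T)\times\Om,\\
0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0&\text{in }Q,\\
(\rho u-\nabla\rho-\nabla p)\cdot n=0&\text{on }(0,T)\times\partial\Om,
\end{cases}
\end{equation}
introduced by M\'esz\'aros and Santambrogio in \cite{MS}. We ask for which drifts this problem is well posed, and how fast it is approximated by the scheme of \cite{MS}.

\subsection{The existing theory in the light of \cite{MS,DM}}
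The scheme of \cite{MS} alternates two operations: it solves the linear Fokker--Planck equation for a time $\tau$, and it projects the result onto the constraint in the Wasserstein distance $W_2$. The main theorem of that paper, \cite[Theorem 3.1]{MS}, states that if $\Om$ is convex and $u\in L^\infty(Q)$, the scheme converges in $W_2$ to a solution of \eqref{eq:main}. The proof is by compactness and gives no rate. Di Marino and M\'esz\'aros \cite{DM} then proved uniqueness and $L^1$ contraction, again for $u\in L^\infty(Q)$, by solving a dual equation. As far as we know, these are the best results available for \eqref{eq:main}.

Several neighboring problems have been studied. The duality method was extended to other discontinuous diffusions in \cite{KM}. For the model without diffusion, Igbida \cite{I} proved $L^1$ contraction for Sobolev drifts with bounded divergence. In the unknown $\rho+p$, system \eqref{eq:main} is an elliptic-parabolic equation, of the type treated by Otto \cite{O} by doubling the time variable. That method is not suited to a drift with no regularity in time.

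\subsection{Unbounded drifts}
The corrected velocity $u-\nabla p$ is an $L^2$ projection of $u$, so the natural assumption is $u\in L^2(Q)$, as observed in \cite{DM}. This is also the threshold for the linear theory. For divergence-free drifts, bounded solutions of the advection-diffusion equation are unique when $u\in L^2$ (see \cite{BCC}, and \cite{P} for related results on Fokker--Planck equations), and Moerschell and Sorella \cite{MoS} showed that uniqueness fails below $L^2$.

Two difficulties appear at this level. The first concerns uniqueness. The diffusion in \eqref{eq:main} is monotone in $H^{-1}$, and estimates in this norm are a classical route to uniqueness (see \cite{BC}, and \cite{BLR} for recent results with bounded drifts). They do not close for a drift in $L^2$. We use instead the Moreau--Yosida regularization of the $L^1$ norm with respect to $H^{-1}$. Its differential solves a double obstacle problem. It is bounded by $1$, which controls the drift, and its Laplacian has a sign, which controls the pressure. The same functional yields our error estimates.

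The second difficulty concerns the scheme. Its linear step ignores the constraint and may create large densities, which destroy the entropy estimate of \cite{MS}. We compare the scheme with an auxiliary one in which all mass above the level $2$ is discarded, and we show that the total discarded mass tends to zero.

\subsection{Structure of the paper and main results}
Section \ref{sec:prel} collects the tools on the projection and on the regularized norm. In Section \ref{sec:uniq} we prove uniqueness and $L^1$ contraction for every $u\in L^2(Q)$ (Theorem \ref{thm:uniq}). In Section \ref{sec:exist} we prove existence in the same class, and we show that the scheme converges in $L^2(\Om)$, uniformly in time (Theorem \ref{thm:conv}). Both results hold on any bounded Lipschitz domain. In Section \ref{sec:rate} we bound the error of the scheme by $C\tau^{1-2/q}$ for drifts in $L^q(Q)$, $2<q\le4$, on $C^{1,1}$ domains, and also on convex domains if $q=4$ (Theorem \ref{thm:rate}). In particular the rate is $\sqrt\tau$ in the setting of \cite{MS}. In Section \ref{sec:sharp} we prove that this rate is optimal (Theorem \ref{thm:sharp}), and we deduce from \cite{MoS} that the class $L^2$ is optimal. We do not know whether the exponent $1-2/q$ is optimal when $q<4$.

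\section{Preliminaries}\label{sec:prel}

\subsection{Basic definitions and general facts}
Throughout, $\Om\subset\R^d$ is a bounded connected Lipschitz open set with $|\Om|>1$, and
$$\cK:=\Big\{\rho\in L^\infty(\Om):\ 0\le\rho\le1,\ \int\rho=1\Big\}.$$
Integrals with no specified domain are over $\Om$, and $\|\cdot\|_a$ is the norm of $L^a(\Om)$. A subscript $t$ denotes evaluation at time $t$. The distances $W_1,W_2$ are built on the Euclidean distance, and $H_t$ is the Neumann heat semigroup.

\begin{definition}\label{def:sol}
Let $u\in L^2(Q;\R^d)$. A \emph{weak solution} of \eqref{eq:main} is a pair $\rho,p\in L^2(0,T;H^1(\Om))$ with $0\le\rho\le1$, $p\ge0$ and $p(1-\rho)=0$ a.e., such that
\begin{equation}\label{eq:weak}
\int(\rho_t-\rho_s)\zeta=\int_s^t\!\!\int J\cdot\nabla\zeta,\qquad J:=\rho u-\nabla\rho-\nabla p,
\end{equation}
for all $\zeta\in H^1(\Om)$ and $0\le s\le t\le T$.
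\end{definition}

This is the class in which \cite{MS} constructs solutions; note that $\rho\nabla p=\nabla p$. Since $J\in L^2(Q)$, we have $\rho\in C([0,T];L^2(\Om))$, and $\rho$ is an admissible test function. As $\nabla p\cdot\nabla\rho=0$ a.e., this gives
\begin{equation}\label{eq:energy}
\|\rho_t\|_2^2+2\int_0^t\|\nabla\rho\|_2^2=\|\rho_0\|_2^2+2\int_0^t\!\!\int\rho u\cdot\nabla\rho .
\end{equation}

For a bounded field $v$, the linear equation
\begin{equation}\label{eq:FP}
\partial_t\varrho-\Delta\varrho+\nabla\cdot(\varrho v)=0\ \text{ in }\Om,\qquad(\varrho v-\nabla\varrho)\cdot n=0\ \text{ on }\partial\Om,
\end{equation}
is well posed in $L^2_tH^1_x\cap C_tL^2_x$, and it preserves mass, positivity and boundedness. Moreover there is $h_0>0$, depending only on $\Om$ and $\|v\|_{L^\infty(Q)}$, such that
\begin{equation}\label{eq:h0}
0\le\varrho_s\le1\quad\Longrightarrow\quad\varrho_t\le3/2\quad\text{for }s\le t\le s+h_0 .
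\end{equation}
Indeed, De Giorgi's estimate (see \cite[Ch.~III]{LSU}, \cite[Ch.~VI]{L}) bounds $\varrho-1$ from above on $(s,t)\times\Om$ by $C\|\varrho v\|_{L^a((s,t)\times\Om)}$, for any $a>d+2$.

\subsection{The projection in Wasserstein space}
Let $\mu\ge0$ be a density on $\Om$ with $0<\int\mu\le1$. We denote by $P[\mu]$ the minimizer of $W_2(r,\mu)$ among densities $0\le r\le1$ on $\Om$ with the same mass as $\mu$. The pressure and the saturation property in the next lemma are known from \cite{MRS,DMSV}. The order preservation goes back to \cite{AKY}, and our argument for it is that of Jacobs, Kim and Tong \cite{JKT}. We give proofs because we allow nonconvex domains and masses below $1$.

\begin{lemma}\label{lem:proj}
Fix $\tau>0$. The minimizer $r=P[\mu]$ exists and is unique, and there is a Lipschitz function $p\ge0$ with the following properties.
\begin{itemize}
\item[(i)] We have $r=1$ a.e.\ on $\{p>0\}$ and $r=\mu$ a.e.\ on $\{p=0\}$. The optimal map from $r$ to $\mu$ is $S=\id+\tau\nabla p$, and $p\circ S\ge p+\frac\tau2|\nabla p|^2$ holds $r$-a.e.
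\item[(ii)] $\|\mu\|_2^2=\|r\|_2^2+\|\mu-r\|_2^2$.
\item[(iii)] If $\mu_1\le\mu_2$, then $P[\mu_1]\le P[\mu_2]$.
\item[(iv)] If $\mu\le2$, there is a field $E$ with $\|E\|_2\le C\|\nabla p\|_2$ such that $\int(\mu-r)\zeta=\tau\int E\cdot\nabla\zeta$ for all $\zeta\in H^1(\Om)$. For $2\le q\le4$ and $m=q/(q-2)\in[2,\infty]$,
\begin{equation}\label{eq:taylor}
\Big|\int(E-\nabla p)\cdot\nabla\zeta\Big|\le C\tau\|\zeta\|_{W^{2,m}(\Om)}\|\nabla p\|_q^2 .
\end{equation}
The constants depend only on $\Om$ and $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $c(x,y)=|x-y|^2/(2\tau)$. Add to $\overline\Om$ an isolated point $*$, and set $c(x,*)=0$. The projection problem is equivalent to transporting the Lebesgue measure of $\Om$ onto $\mu+(|\Om|-\int\mu)\delta_*$, where $r$ is the part which is not sent to $*$. Kantorovich duality \cite[Ch.~1]{S} gives Lipschitz potentials $(-p,\psi)$, which we normalize by $\psi(*)=0$. Then $p\ge0$, $p(1-r)=0$, and
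\begin{equation}\label{eq:dual}
\psi(y)\le p(x)+c(x,y)\qquad\text{on }\overline\Om\times\overline\Om,
\end{equation}
with equality a.e.\ for every optimal plan. Differentiating at the points of equality gives $x=y-\tau\nabla\psi(y)$, which proves uniqueness, and $y=S(x)$.

(i) Taking $x=y$ in \eqref{eq:dual} gives $p\ge\psi$. Hence $p\circ S\ge\psi\circ S=p+\frac\tau2|\nabla p|^2$. So $S$ maps $\{p>0\}$ into itself, and it is the identity a.e.\ on $\{p=0\}$. Thus $r=\mu$ on $\{p=0\}$.

(ii) On $B=\{p>0\}$ we have $\int_B\mu=|B|$, hence $\int_B(\mu^2-1)=\int_B(\mu-1)^2$.

(iii) Let $A=\{p_1>p_2\}$ and $B=\{\psi_1>\psi_2\}$. If $(x,y)$ gives equality in \eqref{eq:dual} for the first problem and $x\in A$, then $y\in B$. If it gives equality for the second problem and $y\in B$, then $x\in A$. Therefore
$$|A|=\int_Ar_1\le\int_B\mu_1\le\int_B\mu_2\le\int_Ar_2,$$
and $r_2=1$ a.e.\ on $A$. Outside $A$, either $p_2>0$ and $r_2=1$, or $p_1=p_2=0$ and $r_1=\mu_1\le\mu_2=r_2$.

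(iv) Let $S_s=\id+s\tau\nabla p$. Bounds on the density are preserved along McCann's interpolation in $\R^d$ \cite[Ch.~7]{S}, so $(S_s)_\#r\le2$ for $s\in[0,1]$. Subtract from $\zeta$ its mean and extend it to $\R^d$ by Stein's operator \cite[Ch.~VI]{St}. By approximation we may assume that it is smooth. Then
$$\int(\mu-r)\zeta=\tau\int_0^1\!\!\int\nabla\zeta(S_s)\cdot\nabla p\;r\dd x\dd s .$$
This is at most $C\tau\|\nabla p\|_2\|\nabla\zeta\|_2$, and the Riesz theorem gives $E$. Since $r\nabla p=\nabla p$, it differs from $\tau\int\nabla\zeta\cdot\nabla p$ by at most $\tau^2\int_0^1\!\int|D^2\zeta|(S_s)|\nabla p|^2r$. H\"older's inequality gives \eqref{eq:taylor}.
\end{proof}

\subsection{A regularization of the $L^1$ norm}
For $\delta>0$ and $\sigma\in L^2(\Om)$ we define
\begin{equation}\label{eq:N}
N_\delta(\sigma):=\sup\Big\{\int\sigma\eta-\frac\delta2\|\nabla\eta\|_2^2:\ \eta\in H^1(\Om),\ |\eta|\le1\Big\}.
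\end{equation}
Part (i) below is the Lewy--Stampacchia inequality, proved by the usual bounded penalization (see \cite[Ch.~IV]{KS}).

\begin{lemma}\label{lem:N}
\begin{itemize}
\item[(i)] There are a maximizer $\phi$ in \eqref{eq:N} and a function $g=\theta\sigma$, with $0\le\theta\le1$, such that
\begin{gather}
\delta\int\nabla\phi\cdot\nabla\zeta=\int g\zeta\quad\text{for all }\zeta\in H^1(\Om),\label{eq:EL}\\
\sigma\nabla\phi=g\nabla\phi\ \text{ a.e.},\qquad N_\delta(\sigma)=\|\sigma-g\|_1+\frac\delta2\|\nabla\phi\|_2^2.\label{eq:Nid}
\end{gather}
Both $\nabla\phi$ and $g$ are determined by $\sigma$ and $\delta$.
\item[(ii)] We have $\delta\|\nabla\phi\|_2^2\le2\|\sigma\|_1$. As $\delta\to0$, $N_\delta(\sigma)\to\|\sigma\|_1$ and $\delta\|\nabla\phi\|_2^2\to0$.
\item[(iii)] If $\int(\sigma'-\sigma)\zeta=\int G\cdot\nabla\zeta$ for all $\zeta\in H^1(\Om)$, and $\phi'$ is associated with $\sigma'$, then
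$$\delta\|\nabla\phi'-\nabla\phi\|_2\le\|G\|_2,\qquad0\le N_\delta(\sigma')-N_\delta(\sigma)-\int G\cdot\nabla\phi\le\frac{\|G\|_2^2}{2\delta}.$$
\item[(iv)] Suppose that $\int(\sigma_t-\sigma_s)\zeta=\int_s^t\!\int G\cdot\nabla\zeta$ for all $\zeta\in H^1(\Om)$ and all $s<t$ in some interval, with $G\in L^2_{t,x}$. Then $t\mapsto\nabla\phi_t$ is continuous in $L^2(\Om)$, and
$$N_\delta(\sigma_t)-N_\delta(\sigma_s)=\int_s^t\!\!\int G\cdot\nabla\phi .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $b_\varepsilon(a)=\min\{1,(1-a)_+/\varepsilon\}$, and let $B_\varepsilon$ be its primitive vanishing at $0$. The functional $\int|\sigma|B_\varepsilon(\eta\sgn\sigma)-\frac\delta2\|\nabla\eta\|_2^2$ does not decrease when $\eta$ is truncated to $[-1,1]$. It therefore has a maximizer $\phi_\varepsilon$ over all of $H^1(\Om)$ with $|\phi_\varepsilon|\le1$. This maximizer satisfies \eqref{eq:EL} with $g=\theta_\varepsilon\sigma$, where $\theta_\varepsilon=b_\varepsilon(\phi_\varepsilon\sgn\sigma)$.

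Along a subsequence, $\phi_\varepsilon\to\phi$ a.e.\ and weakly in $H^1$, and $\theta_\varepsilon\to\theta$ weakly-$*$. Thus \eqref{eq:EL} holds. Since $|B_\varepsilon(a)-a|\le\varepsilon$ on $[-1,1]$, the limit $\phi$ is a maximizer in \eqref{eq:N}. We have $\theta=1$ a.e.\ on $\{\phi\sgn\sigma<1\}$. On the complement, $\phi=\sgn\sigma=\pm1$, so $\nabla\phi=0$ a.e.\ there. Hence $\sigma\nabla\phi=g\nabla\phi$ and $(\sigma-g)\phi=|\sigma-g|$. Taking $\zeta=\phi$ in \eqref{eq:EL} completes the proof of \eqref{eq:Nid}.

Finally, the optimality of $\phi$ gives, for every admissible $\eta$,
\begin{equation}\label{eq:concave}
\int\sigma\eta-\frac\delta2\|\nabla\eta\|_2^2\le N_\delta(\sigma)-\frac\delta2\|\nabla\eta-\nabla\phi\|_2^2 .
\end{equation}
So $\nabla\phi$ is unique, and so is $g$.

(ii) We have $\frac\delta2\|\nabla\phi\|_2^2\le\|\sigma\|_1-N_\delta(\sigma)$ and $N_\delta\ge0$. The limit of $N_\delta(\sigma)$ is found by approximating $\sgn\sigma$ with smooth functions.

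(iii) Add \eqref{eq:concave} for $(\sigma,\eta=\phi')$ and for $(\sigma',\eta=\phi)$. This gives $\delta\|\nabla\phi'-\nabla\phi\|_2^2\le\int G\cdot\nabla(\phi'-\phi)$, which is the first estimate. The lower bound follows by using $\phi$ as a competitor for $\sigma'$. The upper bound follows from \eqref{eq:concave} with $\eta=\phi'$ and Young's inequality.

(iv) Continuity follows from (iii). Apply (iii) on each interval of a partition of $[s,t]$ with mesh $h$. The remainders add up to at most $\frac h{2\delta}\|G\|^2_{L^2_{t,x}}$, and we let $h\to0$.
\end{proof}

To each $\sigma$ we also associate the dissipation
\begin{equation}\label{eq:D}
D:=\frac1\delta\int g\sigma\ \ge\ \frac1\delta\|g\|_2^2 .
\end{equation}

\section{Uniqueness via an obstacle problem}\label{sec:uniq}

\begin{theorem}\label{thm:uniq}
Let $u\in L^2(Q;\R^d)$, and let $(\rho^1,p^1)$, $(\rho^2,p^2)$ be weak solutions of \eqref{eq:main}. Then, for $0\le s\le t\le T$,
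$$\|\rho^1_t-\rho^2_t\|_1\le\|\rho^1_s-\rho^2_s\|_1,\qquad\int(\rho^1_t-\rho^2_t)_+\le\int(\rho^1_s-\rho^2_s)_+ .$$
If $\rho_0^1=\rho_0^2\in\cK$, then $\rho^1=\rho^2$ and $p^1=p^2$.
\end{theorem}

\begin{proof}
Set $\sigma=\rho^1-\rho^2$. Then $|\sigma|\le1$ and
\begin{equation}\label{eq:mono}
\sigma(p^1-p^2)=(1-\rho^2)p^1+(1-\rho^1)p^2\ge0 .
\end{equation}
Let $\phi,g,D$ be associated with $\sigma_t$ at each time.

\emph{Step 1. The diffusion and the pressure.} By Lemma \ref{lem:N}(iv), \eqref{eq:EL} and \eqref{eq:mono}, for a.e.\ $t$,
\begin{equation}\label{eq:dN}
\frac{\mathrm d}{\mathrm dt}N_\delta(\sigma)=-\frac1\delta\int g\,(\sigma+p^1-p^2)+\int\sigma u\cdot\nabla\phi\le-D+\int\sigma u\cdot\nabla\phi .
\end{equation}

\emph{Step 2. A weighted estimate.} Take $\zeta=\sigma^2\phi\in H^1(\Om)$ in \eqref{eq:EL}. Since $|\sigma|\le1$ and $|\phi|\le1$,
$$\|\sigma\nabla\phi\|_2^2=\frac1\delta\int g\sigma^2\phi-2\int\phi\,\sigma\nabla\phi\cdot\nabla\sigma\le D+2\|\nabla\sigma\|_2\|\sigma\nabla\phi\|_2 .$$
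Hence $\|\sigma\nabla\phi\|_2\le\sqrt D+2\|\nabla\sigma\|_2$.

\emph{Step 3. The drift.} Fix $M>0$, and let $w=u\mathbf 1_{\{|u|>M\}}$. By \eqref{eq:Nid} and \eqref{eq:D},
$$\int\sigma(u-w)\cdot\nabla\phi\le M\|g\|_2\|\nabla\phi\|_2\le\frac D2+\frac{M^2}2\delta\|\nabla\phi\|_2^2 .$$
By Step 2,
$$\int\sigma w\cdot\nabla\phi\le\frac D2+\frac12\|w\|_2^2+2\|w\|_2\|\nabla\sigma\|_2 .$$
Inserting these bounds in \eqref{eq:dN}, we obtain
$$N_\delta(\sigma_t)-N_\delta(\sigma_s)\le\frac{M^2}2\int_s^t\delta\|\nabla\phi\|_2^2+\frac12\|w\|_{L^2(Q)}^2+2\|w\|_{L^2(Q)}\|\nabla\sigma\|_{L^2(Q)} .$$
Let first $\delta\to0$, using Lemma \ref{lem:N}(ii) and dominated convergence, and then $M\to\infty$. This gives the first inequality. The second follows because $\int\sigma_t$ is constant.

If the initial data agree and lie in $\cK$, then $\rho^1=\rho^2$. Subtracting the equations gives $\nabla p^1=\nabla p^2$. For a.e.\ $t$, both pressures vanish on $\{\rho^1_t<1\}$, which has measure at least $|\Om|-1>0$. Hence $p^1=p^2$.
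\end{proof}

\section{Existence via the splitting algorithm}\label{sec:exist}

We recall the algorithm of \cite{MS}. Let $\tau=T/N$, $t_k=k\tau$ and $I_k=[t_k,t_{k+1})$, and let $v$ be a bounded vector field on $Q$.

\smallskip
\noindent\textbf{The scheme.} Set $\rho_0^\tau=\rho_0\in\cK$. Given $\rho_k^\tau$, let $\varrho$ solve \eqref{eq:FP} on $[t_k,t_{k+1}]$ with $\varrho_{t_k}=\rho_k^\tau$, and set $\rho_{k+1}^\tau=P[\varrho_{t_{k+1}}]$.
\smallskip

If $u$ is bounded one takes $v=u$, as in \cite{MS}. For a general $u\in L^2(Q)$ the linear problem \eqref{eq:FP} is outside the classical theory, so we let $v$ be any bounded approximation of $u$. No relation between $\|v\|_{L^\infty(Q)}$ and $\tau$ is required; see also Remark \ref{rem:unb}.

\begin{theorem}\label{thm:conv}
Let $u\in L^2(Q;\R^d)$ and $\rho_0\in\cK$. Then \eqref{eq:main} has a unique weak solution $(\rho,p)$ with initial datum $\rho_0$, and $\|J\|_{L^2(Q)}$ is bounded in terms of $\Om$, $T$ and $\|u\|_{L^2(Q)}$. If the scheme is run with any bounded fields $v=v^\tau$ such that $v^\tau\to u$ in $L^2(Q)$, then
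$$\max_{0\le k\le N}\|\rho_k^\tau-\rho_{t_k}\|_2\longrightarrow0\qquad\text{as }\tau\to0 .$$
In particular, the convergence is uniform in $W_2$. If $u$ is bounded and $v^\tau=u$, the pressures of the projections, seen as piecewise constant functions of time, converge to $p$ weakly in $L^2(0,T;H^1(\Om))$.
\end{theorem}

The proof goes through an auxiliary sequence $(r_k)$. Choose an integer $n$ such that $h=\tau/n\le h_0$, with $h_0$ as in \eqref{eq:h0}.

\smallskip
\noindent\textbf{The scheme with cuts.} Set $r_0=\rho_0$. Given $r_k$, define $\xi$ on $I_k$ as follows. Start from $r_k$, follow \eqref{eq:FP}, and at each of the times $t_k+jh$, $1\le j\le n$, replace $\xi$ with $\min\{\xi,2\}$. Let $\mu_{k+1}$ be the density after the last cut, and let $\Lambda_k\ge0$ be the sum of the $n$ functions that were removed. Set $r_{k+1}=P[\mu_{k+1}]$, and let $p_{k+1}$, $E_{k+1}$ be given by Lemma \ref{lem:proj}.
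\smallskip

By \eqref{eq:h0} and linearity, $0\le\xi\le3$. If $\tau\le h_0$, nothing is ever removed and the two schemes coincide. We denote by $\hat r,\hat p,\hat E$ the functions equal to $r_{k+1},p_{k+1},E_{k+1}$ on $I_k$, and we set
$$F:=\xi v-\nabla\xi,\qquad\lambda:=\sum_k\|\Lambda_k\|_1\le1 .$$
For every $\zeta\in H^1(\Om)$ we have
\begin{equation}\label{eq:step}
\int(r_{k+1}-r_k)\zeta=\int_{I_k}\!\int(F-\hat E)\cdot\nabla\zeta-\int\Lambda_k\zeta .
\end{equation}

\begin{lemma}\label{lem:est}
The following hold, with constants depending only on $\Om$, $T$ and a bound for $\|v\|_{L^2(Q)}$.
\begin{itemize}
\item[(i)] For every $k$,
\begin{equation}\label{eq:denergy}
\|r_k\|_2^2+\sum_{j=1}^k\|\mu_j-r_j\|_2^2+2\int_0^{t_k}\|\nabla\xi\|_2^2\le\|\rho_0\|_2^2+2\int_0^{t_k}\!\!\int\xi v\cdot\nabla\xi .
\end{equation}
In particular $\sum_j\|\mu_j-r_j\|_2^2+\|\nabla\xi\|_{L^2(Q)}+\|F\|_{L^2(Q)}\le C$.
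\item[(ii)] We have $\|\rho_k^\tau-r_k\|_1\le\lambda\le\frac92\iint_U|v|^2$, where the set $U=\{\xi>3/2\}\subset Q$ satisfies $|U|\le C\tau$.
\item[(iii)] $\|\xi-\hat r\|_{L^2(Q)}^2\le C\tau$.
\item[(iv)] For $s\ge1$,
\begin{equation}\label{eq:press}
\int\Big[\Big(p_{k+1}+\frac\tau2|\nabla p_{k+1}|^2\Big)^s-p_{k+1}^s\Big]\le3\int_{I_k}\!\int|v_t|\,\big|\nabla H_{t_{k+1}-t}(p_{k+1}^s)\big|\dd x\dd t .
\end{equation}
Moreover $\tau\|\nabla p_{k+1}\|_2\le6\int_{I_k}\|v_t\|_2\dd t$ and $\|\hat p\|_{L^2(0,T;H^1)}+\|\hat E\|_{L^2(Q)}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Between cuts, $\frac{\mathrm d}{\mathrm dt}\|\xi\|_2^2=2\int F\cdot\nabla\xi$. The cuts decrease $\|\xi\|_2$, and the projections are handled by Lemma \ref{lem:proj}(ii). This proves \eqref{eq:denergy}. The bounds follow from $2\xi v\cdot\nabla\xi\le|\nabla\xi|^2+9|v|^2$.

(ii) Equation \eqref{eq:FP} and the projection both preserve order. By induction, $r_k\le\rho_k^\tau$. Hence $\|\rho_k^\tau-r_k\|_1$ is the mass removed up to time $t_k$, which is at most $\lambda$. For $a\ge1$ we have, between cuts,
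\begin{equation}\label{eq:level}
\frac{\mathrm d}{\mathrm dt}\int(\xi-a)_+^2=2\int_{\{\xi>a\}}\big(\xi v\cdot\nabla\xi-|\nabla\xi|^2\big)\le\frac92\int_{\{\xi>a\}}|v|^2,
\end{equation}
and $(\xi-a)_+=0$ at time $t_k$. Take $a=3/2$. A cut which removes a function $f\ge0$ lowers $\int(\xi-a)_+^2$ by $\int(f^2+f)\ge\int f$. This gives the bound on $\lambda$. Taking $a=1$ gives
$$\frac14\big|\{\xi_t>3/2\}\big|\le\|(\xi_t-1)_+\|_2^2\le\frac92\int_{I_k}\|v\|_2^2\qquad\text{for }t\in I_k .$$
Hence $|U|\le18\tau\|v\|_{L^2(Q)}^2$.

(iii) Fix $s\in I_k$ with $\xi_s\in H^1(\Om)$. Between cuts, the derivative of $t\mapsto\|\xi_t-\xi_s\|_2^2$ is $2\int F_t\cdot\nabla(\xi_t-\xi_s)$. A cut which removes $f$ increases this function by at most $6\int f$. Thus
$$\|\mu_{k+1}-\xi_s\|_2^2\le2\int_{I_k}\|F_t\|_2\big(\|\nabla\xi_t\|_2+\|\nabla\xi_s\|_2\big)\dd t+6\|\Lambda_k\|_1 .$$
Integrating in $s\in I_k$ and summing over $k$ gives at most $C\tau$, by (i). Also $\tau\sum_k\|\mu_k-r_k\|_2^2\le C\tau$.

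(iv) Let $f=p_{k+1}^s$. By Lemma \ref{lem:proj}(i), the left-hand side of \eqref{eq:press} is at most $\int f(\mu_{k+1}-r_{k+1})=\int f\mu_{k+1}-\int f$. Let $\zeta_t=H_{t_{k+1}-t}f\ge0$. Between cuts, $\frac{\mathrm d}{\mathrm dt}\int\xi\zeta=\int\xi v\cdot\nabla\zeta$, and the cuts decrease $\int\xi\zeta$. Since $r_k\le1$, we have $\int r_k\zeta_{t_k}\le\int f$. This proves \eqref{eq:press}.

For $s=1$, use $\|\nabla H_tf\|_2\le\|\nabla f\|_2$ to get the bound on $\nabla p_{k+1}$. Since $p_{k+1}$ vanishes on a set of measure at least $|\Om|-1$, Poincar\'e's inequality gives $\|p_{k+1}\|_2\le C\|\nabla p_{k+1}\|_2$. The bound on $\hat E$ follows from Lemma \ref{lem:proj}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $v^\tau\to u$ in $L^2(Q)$. The functions $|v^\tau|^2$ are equi-integrable, so $\lambda\to0$ by Lemma \ref{lem:est}(ii).

\emph{Step 1. Weak limits.} Along a subsequence, $\xi\rightharpoonup\rho$ and $\hat p\rightharpoonup p$ in $L^2(0,T;H^1(\Om))$, and $F-\nabla\hat p\rightharpoonup J$ in $L^2(Q)$ for some field $J$. Sum \eqref{eq:step} and use \eqref{eq:taylor} with $q=2$. For $\zeta\in C^\infty(\overline\Om)$ we get, uniformly in $k$,
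$$\int r_k\zeta=\int\rho_0\zeta+\int_0^{t_k}\!\!\int(F-\nabla\hat p)\cdot\nabla\zeta+O(\tau+\lambda).$$
Hence, whenever $t_k\to t$, the densities $r_k$ converge weakly in $L^2(\Om)$ to a limit which depends only on $t$. By Lemma \ref{lem:est}(iii), this limit is a representative of $\rho_t$. It satisfies $0\le\rho_t\le1$ and the integral identity in \eqref{eq:weak}, for this field $J$.

\emph{Step 2. Identification of the limit.} The embedding $L^2\subset(H^1)'$ is compact. Thus $\hat r\to\rho$, and hence $\xi\to\rho$, in $L^2(0,T;(H^1)')$. For every $\varepsilon>0$ we have $\|f\|_2\le\varepsilon\|f\|_{H^1}+C_\varepsilon\|f\|_{(H^1)'}$. Applied to $f=\xi-\rho$, this shows that $\xi$ and $\hat r$ converge to $\rho$ in $L^2(Q)$. Since $\xi\le3$, we also have $\xi v^\tau\to\rho u$ in $L^2(Q)$. Therefore $J=\rho u-\nabla\rho-\nabla p$, and the relation $\hat p(1-\hat r)=0$ passes to the limit.

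So $(\rho,p)$ is a weak solution, and the bound on $J$ follows by lower semicontinuity. By Theorem \ref{thm:uniq} the solution is unique, and the whole family converges.

\emph{Step 3. Uniform strong convergence.} Suppose that $t_k\to t$. Pass to the limit in \eqref{eq:denergy}. The right-hand side converges and the gradient term is lower semicontinuous, so \eqref{eq:energy} gives $\limsup\|r_k\|_2\le\|\rho_t\|_2$. Thus $r_k\to\rho_t$ strongly in $L^2(\Om)$. As $\rho\in C([0,T];L^2(\Om))$, this yields $\max_k\|r_k-\rho_{t_k}\|_2\to0$. Finally, $\|\rho_k^\tau-r_k\|_2^2\le\lambda\to0$.

The last assertion holds because, for $v^\tau=u$ bounded, the two schemes coincide when $\tau$ is small.
\end{proof}

\section{Error estimates}\label{sec:rate}

We write $\hat\rho^\tau_t=\rho^\tau_{k+1}$ for $t\in I_k$.

\begin{theorem}\label{thm:rate}
Let $2<q\le4$. Suppose that $\Om$ is of class $C^{1,1}$, or that $\Om$ is convex and $q=4$. Let $(\rho,p)$ be the solution of \eqref{eq:main} with drift $u$ and datum $\rho_0\in\cK$, and run the scheme with a bounded field $v$. If $\|u\|_{L^2(Q)}+\|v\|_{L^q(Q)}\le K$, then
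$$\max_kW_1(\rho_k^\tau,\rho_{t_k})+\Big(\int_0^T\|\hat\rho_t^\tau-\rho_t\|_1^2\dd t\Big)^{1/2}\le C\big(\tau+\|u-v\|_{L^2(Q)}^2\big)^{1-2/q},$$
where $C$ depends only on $\Om$, $T$, $q$ and $K$.
\end{theorem}

For bounded $u$ we may take $v=u$ and $q=4$, and the error is $O(\sqrt\tau)$. For $u\in L^q(Q)$ we may take $v=u\mathbf 1_{\{|u|\le M\}}$ with any $M\ge\tau^{-1/(q-2)}$, and the error is $O(\tau^{1-2/q})$.

Set $m=q/(q-2)\ge2$, so that $\frac12+\frac1q+\frac1{2m}=1$. We use two known estimates.
\begin{itemize}
\item If $\phi\in H^1(\Om)$ has zero mean and solves the Neumann problem $-\Delta\phi=f\in L^m(\Om)$, then $\|\phi\|_{W^{2,m}}\le C\|f\|_m$. This holds on $C^{1,1}$ domains, and on convex domains for $m=2$ \cite[Ch.~2--3]{G}.
\item For $1<a\le2$, the norm of $W^{1,a}(\Om)$ is equivalent to $\|f\|_a+\|(-\Delta)^{1/2}f\|_a$, where $\Delta$ is the Neumann Laplacian \cite{AT,DMc}. Since $H_t$ contracts $L^a$ and commutes with $(-\Delta)^{1/2}$, subtracting the mean of $f$ gives
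\begin{equation}\label{eq:heat}
\|\nabla H_tf\|_a\le C\|\nabla f\|_a .
\end{equation}
\end{itemize}
The next lemma controls the second order error made by the projection.

\begin{lemma}\label{lem:Lq}
Under the assumptions of Theorem \ref{thm:rate}, $\tau^{q/2}\|\nabla\hat p\|_{L^q(Q)}^q\le C\tau$.
\end{lemma}

\begin{proof}
Write $\pi=p_{k+1}$, $s=q/2\in(1,2]$ and $X=\|\pi^{(s-1)/2}\nabla\pi\|_2$. Since $(s-1)m=s$, H\"older's inequality gives $\|\nabla(\pi^s)\|_{q'}\le sX(\int\pi^s)^{1/(2m)}$, where $q'=q/(q-1)$. For $A,B\ge0$ we have $(A+B)^s-A^s\ge\frac12(A^{s-1}B+B^s)$. Hence \eqref{eq:press} and \eqref{eq:heat} yield
$$\tau X^2+\tau^s\|\nabla\pi\|_q^q\le CX\Big(\int\pi^s\Big)^{\frac1{2m}}\int_{I_k}\|v_t\|_q\dd t .$$
Absorbing $X$ and using Young's inequality, we get
$$\tau^s\|\nabla\pi\|_q^q\le C\Big(\int\pi^s\Big)^{\frac1m}\int_{I_k}\|v_t\|_q^2\dd t\le C\int_{I_k}\Big(\int\pi^s+\|v_t\|_q^q\Big)\dd t .$$
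Multiply by $\tau$ and sum over $k$. The claim follows from $\pi^s\le1+\pi^2$ and Lemma \ref{lem:est}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put
$$\eta=\tau+\|u-v\|_{L^2(Q)}^2\le C,\qquad\delta=\eta^{2/q},\qquad\mathcal E=\eta^{1-2/q}.$$
Then $\delta^{q/2-1}=\eta/\delta=\mathcal E$, and $\delta\le C\mathcal E$ because $q\le4$. By Lemma \ref{lem:est}(ii) and H\"older's inequality, $\lambda\le C\mathcal E$.

Let $a_k=N_\delta(r_k-\rho_{t_k})$, so that $a_0=0$. For $t\in[t_k,t_{k+1}]$ let $\sigma_t=r_{k+1}-\rho_t$, and let $\phi_t,g_t,D_t$ be associated with $\sigma_t$.

\emph{Step 1. One time step.} Lemma \ref{lem:N}(iv) gives
$$a_{k+1}-N_\delta(\sigma_{t_k})=-\int_{I_k}\!\int J\cdot\nabla\phi_t .$$
Using $\phi_{t_k}$ as a competitor in the definition of $a_k$, and then \eqref{eq:step}, we find
$$N_\delta(\sigma_{t_k})-a_k\le\int(r_{k+1}-r_k)\phi_{t_k}\le\int_{I_k}\!\int(F-\hat E)\cdot\nabla\phi_{t_k}+\|\Lambda_k\|_1 .$$
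By Lemma \ref{lem:N}(iii), $\|\nabla\phi_t-\nabla\phi_{t_k}\|_2\le\delta^{-1}\int_{I_k}\|J\|_2$. Hence
\begin{equation}\label{eq:onestep}
a_{k+1}-a_k\le\int_{I_k}\!\int(F-\hat E-J)\cdot\nabla\phi_t+\frac\tau\delta\int_{I_k}\big(\|F-\hat E\|_2^2+\|J\|_2^2\big)+\|\Lambda_k\|_1 .
\end{equation}

\emph{Step 2. The main term.} Fix $t$, and let $\bar\phi$ be the mean of $\phi$. Since $|g|\le1$, we have $\|g\|_m^m\le\|g\|_2^2\le\delta D$. Elliptic regularity, the Gagliardo--Nirenberg inequality with $|\phi|\le1$, and Poincar\'e's inequality give
$$\|\nabla\phi\|_{2m}^2\le C\|\phi-\bar\phi\|_{W^{2,m}}\le\frac C\delta(\delta D)^{1/m},\qquad\|\nabla\phi\|_2\le C\sqrt{D/\delta}.$$
With $e=\xi-\hat r$, we have $\xi-\rho=\sigma+e$ and
$$F-\hat E-J=-\nabla(\xi-\rho+\hat p-p)+(\sigma+e)v+\rho(v-u)-(\hat E-\nabla\hat p).$$
We pair the four terms with $\nabla\phi$. For the first we use \eqref{eq:EL} and the inequality $\sigma(\hat p-p)\ge0$, which holds as in \eqref{eq:mono}. For the second we use \eqref{eq:Nid}, and for the fourth we use \eqref{eq:taylor}. This gives
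\begin{align*}
-\int\nabla(\xi-\rho+\hat p-p)\cdot\nabla\phi&\le-D+\|e\|_2\sqrt{D/\delta},\\
\int(\sigma+e)v\cdot\nabla\phi&\le C\Big(\sqrt D+\frac{\|e\|_2}{\sqrt\delta}\Big)\big(\delta^{\frac1{2m}}\|v\|_q\big)D^{\frac1{2m}},\\
\int\rho(v-u)\cdot\nabla\phi&\le C\|u-v\|_2\sqrt{D/\delta},\\
-\int(\hat E-\nabla\hat p)\cdot\nabla\phi&\le C\tau\delta^{-2/q}\|\nabla\hat p\|_q^2\,D^{1/m}.
\end{align*}
Apply Young's inequality, with exponents $(2,q,2m)$ in the second line and $(q/2,m)$ in the fourth. We obtain
$$\int(F-\hat E-J)\cdot\nabla\phi\le-\frac D2+C\delta^{\frac q2-1}\|v\|_q^q+\frac C\delta\Big(\|e\|_2^2+\|u-v\|_2^2+\tau^{\frac q2}\|\nabla\hat p\|_q^q\Big).$$
Insert this in \eqref{eq:onestep} and sum. Lemmas \ref{lem:est} and \ref{lem:Lq} and the bound on $J$ give
\begin{equation}\label{eq:sum}
\max_ka_k+\int_0^TD\dd t\le C\Big(\delta^{\frac q2-1}+\frac\eta\delta+\lambda\Big)\le C\mathcal E .
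\end{equation}

\emph{Step 3. Conclusion.} Let $R=\operatorname{diam}\Om$, and let $\zeta$ be a $1$-Lipschitz function vanishing at some point of $\Om$. Then $\zeta/R$ is admissible in \eqref{eq:N}, so
$$\int(\rho_k^\tau-\rho_{t_k})\zeta\le R\lambda+Ra_k+\frac{\delta|\Om|}{2R}\le C\mathcal E .$$
This is the estimate in $W_1$. Next, for $t\in I_k$, Lemma \ref{lem:N}(iii) and \eqref{eq:Nid} give
$$N_\delta(\sigma_t)\le2a_{k+1}+\frac1\delta\Big(\int_{I_k}\|J\|_2\Big)^2\le C\mathcal E .$$
Using \eqref{eq:Nid} once more,
$$\|\hat\rho_t^\tau-\rho_t\|_1\le\lambda+N_\delta(\sigma_t)+\|g_t\|_1\le C\mathcal E+\sqrt{|\Om|\,\delta D_t}.$$
We square, integrate in time, and use \eqref{eq:sum} together with $\delta\le C\mathcal E$.
\end{proof}

\begin{remark}\label{rem:unb}
Suppose that $u$ is unbounded, but that for bounded data the solutions of \eqref{eq:FP} with $v=u\mathbf 1_{\{|u|\le M\}}$ converge in $L^1(\Om)$, at each time, as $M\to\infty$. Then the scheme makes sense with $v=u$. For fixed $\tau$ it is the $L^1$ limit of the truncated schemes, because both of its steps preserve order and mass and hence contract $L^1$. Theorem \ref{thm:conv} puts no restriction on $M$, and the constant in Theorem \ref{thm:rate} does not depend on $M$. So the convergence of the densities, and the error bound when $u\in L^q(Q)$, also hold for this unmodified scheme.
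\end{remark}

\section{Optimality of the results}\label{sec:sharp}

\subsection{The integrability of the drift}
The proof of Theorem \ref{thm:uniq} applies without change on a flat torus, which is the other setting of \cite{MS}. There the exponent $2$ cannot be lowered in either variable. Indeed, for every $a<2$, Moerschell and Sorella \cite{MoS} construct on the two-dimensional torus a divergence-free field in $L^\infty_tL^a_x$, and another one in $L^a_tL^\infty_x$, for which the advection-diffusion equation has two distinct solutions $f^1,f^2\in L^\infty_{t,x}\cap L^2_tH^1_x$ with the same initial datum. Rescale parabolically so that the torus has area $4$, and let $\bar f$ be the common mean of these solutions. For small $\varepsilon>0$, the pairs
$$\rho^i=\tfrac14+\varepsilon(f^i-\bar f),\qquad p^i=0,\qquad i=1,2,$$
are distinct distributional solutions of \eqref{eq:main}. They have the same datum in $\cK$ and the regularity required in Definition \ref{def:sol}.

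\subsection{The rate of convergence}
The example below uses a pressure wave of wavelength comparable to $\sqrt\tau$, traveling in a saturated region. The exact solution does not move. During the linear step, however, the wave creates ripples of height comparable to $\sqrt\tau$ and carries them along, which produces a net flux of the same order.

\begin{theorem}\label{thm:sharp}
Let $\Om=(-2,2)$ and $T=1$. Run the scheme with $v=u$, and put $\mathrm{err}(\tau)=\max_kW_1(\rho_k^\tau,\rho_{t_k})$. There are a smooth $\rho_0\in\cK$ and constants $M,c>0$ such that:
\begin{itemize}
\item[(i)] for every small $\tau=1/N$ there is a smooth drift with $|u|\le M$ and $\mathrm{err}(\tau)\ge c\sqrt\tau$;
\item[(ii)] for every positive function $\omega(\tau)=o(\sqrt\tau)$ there is a single drift with $|u|\le M$ and $\limsup_{\tau\to0}\mathrm{err}(\tau)/\omega(\tau)=\infty$.
\end{itemize}
\end{theorem}

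\begin{proof}
\emph{Step 1. The construction.} Let $\rho_0\in\cK$ be smooth and positive on $\overline\Om$, with $\rho_0=1$ on $A=(-\frac14,\frac14)$ and $\rho_0\le\frac12$ on $B=\{1\le|x|\le2\}$. Take $\chi,\chi_1\in C_c^\infty(A)$ with $\chi\not\equiv0$, $\chi_1\ge0$, and $\chi_1=1$ on the support of $\chi$. Let $\beta\not\equiv0$ be smooth, $1$-periodic, and zero on $[0,\frac13]$. For $\kappa\in(0,1)$ set $\ell=\kappa\sqrt\tau$ and
$$Y=\ell^4\chi(x)\beta(t/\tau)\sin\vartheta,\qquad\vartheta=\frac x\ell-\frac t{\ell^2},\qquad V=\partial_x^2Y-\partial_tY,\qquad z=\partial_x^3Y .$$
All constants below are independent of $\kappa$ and $\tau$. We have $|\partial_t^i\partial_x^jY|\le C_{ij}\ell^{4-2i-j}$. Fix $C_0$ so large that $p=\partial_xV+C_0\ell\chi_1\ge0$, and let
$$u=\rho_0'/\rho_0+\partial_xp .$$
Then $|u|\le M$ for a fixed $M$. Moreover $\rho_0u-\rho_0'-\partial_xp=0$, so the exact solution is $(\rho_0,p)$.

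Put $e_k=\rho_k^\tau-\rho_0$ and $\varepsilon_k=\|e_k\|_1$. Theorem \ref{thm:rate} with $q=4$ gives
\begin{equation}\label{eq:eps}
\sum_k\tau\varepsilon_k^2\le C\tau,\qquad\text{hence}\qquad\sum_k\tau\varepsilon_k\le C\sqrt\tau,\qquad\sum_k\tau\varepsilon_k^{3/2}\le C\tau^{3/4}.
\end{equation}
We will follow the quantity $\int\zeta\rho_k^\tau$, where $\zeta$ is smooth, $\zeta'=1$ on $[-1,1]$ and $\zeta'(\pm2)=0$.

\emph{Step 2. The linear step.} Let $\varrho$ be the solution of \eqref{eq:FP} on $I_k$ starting from $\rho_k^\tau$, and let $y=\varrho-\rho_0-z$. Since $\partial_tz-\partial_x^2z=-\partial_x^3V$, and $z=0$ at time $t_k$, we have
$$\partial_ty-\partial_x^2y=-\partial_x\big(uy+uz+C_0\ell\chi_1'\big),\qquad y_{t_k}=e_k,$$
with no flux at the boundary. Here $uz+C_0\ell\chi_1'=O(\ell)$. Duhamel's formula and the bound $\|\partial_xH_sf\|_\infty\le Cs^{-1/2}\|f\|_\infty$ give, for small $\tau$,
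\begin{equation}\label{eq:duhamel}
\|y_t-H_{t-t_k}e_k\|_1\le C\sqrt\tau\,(\varepsilon_k+\ell)\qquad\text{for }t\in I_k .
\end{equation}
Write $\zeta''+u\zeta'=b+\partial_x^2V$, where $b=\zeta''+\zeta'\rho_0'/\rho_0+C_0\ell\chi_1'$ has uniformly bounded derivatives. Since $\int\rho_0(\zeta''+u\zeta')=\int\partial_xp=0$, we get
$$\frac{\mathrm d}{\mathrm dt}\int\zeta\varrho=\int(z+y)(b+\partial_x^2V).$$
Integration by parts gives $\int zb=O(\ell^4)$. Next,
$$\partial_x^3Y=-\ell\chi\beta\cos\vartheta+O(\ell^2),\qquad\partial_t\partial_x^2Y=\chi\beta\cos\vartheta-\kappa^2\chi\beta'\sin\vartheta+O(\ell),$$
so that
$$\int z\,\partial_x^2V=-\int\partial_x^3Y\;\partial_t\partial_x^2Y=\frac\ell2\,\beta(t/\tau)^2\int\chi^2+O(\ell^2).$$
For the terms with $y$ we use \eqref{eq:duhamel}. The heat flow does not increase Lipschitz constants, so $|\int e_kH_{t-t_k}b|\le C\,\mathrm{err}(\tau)$. The function $V$ vanishes when $t-t_k\le\tau/3$. For later times in $I_k$ we have $\|H_{t-t_k}\partial_x^2V\|_\infty\le C\|V\|_\infty/\tau\le C\kappa^2$. With $c_0=\frac12\int_0^1\beta^2\int\chi^2>0$, we conclude that
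\begin{equation}\label{eq:lin}
\int\zeta(\varrho_{t_{k+1}}-\rho_k^\tau)\ge c_0\ell\tau-C\tau\big(\mathrm{err}(\tau)+(\kappa^2+\sqrt\tau)\varepsilon_k+\tau\big).
\end{equation}

\emph{Step 3. The projection.} For small $\tau$ the two schemes coincide, so $\|p_{k+1}'\|_2\le C$ by Lemma \ref{lem:est}(iv). By \eqref{eq:taylor} with $q=2$,
$$\int\zeta(\rho_{k+1}^\tau-\varrho_{t_{k+1}})=\tau\int_Bp_{k+1}\zeta''+O(\tau^2).$$
Let $\nu=|B\cap\{p_{k+1}>0\}|$. On this set $e_{k+1}\ge\frac12$, so $\nu\le2\varepsilon_{k+1}$. If $\nu<1$, then $p_{k+1}$ vanishes somewhere in each component of $B$, and therefore $p_{k+1}\le\|p_{k+1}'\|_2\,\nu^{1/2}$ on $B$. If $\nu\ge1$, we simply use $\|p_{k+1}\|_2\le C$. In both cases $\int_Bp_{k+1}\le C\nu^{3/2}$, and so
\begin{equation}\label{eq:pr}
\int\zeta(\rho_{k+1}^\tau-\varrho_{t_{k+1}})\ge-C\tau\big(\varepsilon_{k+1}^{3/2}+\tau\big).
\end{equation}

\emph{Step 4. Conclusion.} Add \eqref{eq:lin} and \eqref{eq:pr} over consecutive steps which cover a time interval of length $L\le1$. The left-hand sides telescope to at most $C\,\mathrm{err}(\tau)$. By \eqref{eq:eps},
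$$C\,\mathrm{err}(\tau)\ge(c_0L\kappa-C\kappa^2)\sqrt\tau-C\tau^{3/4}.$$
Choose $\kappa=c_1L$, with $c_1$ small and fixed. Then $\mathrm{err}(\tau)\ge cL^2\sqrt\tau$ as soon as $\tau$ is small enough, depending only on $L$. Taking $L=1$ proves (i).

For (ii), use the construction on each time interval $(2^{-j},2^{1-j})$, with $L=2^{-j}$ and a dyadic step $\tau_j\le2^{-j}$. The resulting drift is bounded by $M$ and the exact density is still $\rho_0$. Hence \eqref{eq:eps} still holds, and Steps 2 and 3 apply on the $j$-th interval when $\tau=\tau_j$. Choose $\tau_j$ so small that $\mathrm{err}(\tau_j)\ge c\,4^{-j}\sqrt{\tau_j}$ and $\omega(\tau_j)\le8^{-j}\sqrt{\tau_j}$.
\end{proof}

\end{document}
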